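# Breiman's conjecture without moments: the Cauchy laws are the only exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X_i)$ and $(Y_i)$ be independent i.i.d. sequences with $Y_i\ge0$, and let $T_n=\sum_{i\le n}X_iY_i/\sum_{i\le n}Y_i$. Lenzi recently proved Breiman's conjecture: convergence in law of $T_n$ for one integrable, nonconstant mark $X$ determines the asymptotic regime of the weights. We remove the moment assumption. The conclusion holds for every mark that is neither constant nor Cauchy, and it fails for those marks. We also give necessary and sufficient conditions for $T_n$ to converge with an arbitrary mark, and identify all limits.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be i.i.d. real random variables. Independently, let $Y,Y_1,Y_2,\dots$ be i.i.d. with $Y\ge0$ and $P(Y>0)>0$. With $0/0=0$, put
$$\bar G(x)=P(Y>x),\qquad S_n=\sum_{i\le n}Y_i,\qquad T_n=S_n^{-1}\sum_{i\le n}X_iY_i .$$
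Say that $Y$ is in *regime* $\beta\in[0,1)$ if $\bar G$ is regularly varying with index $-\beta$, and in *regime* $1$ if $E(Y\wedge x)$ is slowly varying. The ranked weights $Y_i/S_n$ converge to $(1,0,\dots)$ in regime $0$, to the Poisson–Dirichlet law $\mathrm{PD}(\beta,0)$ in regime $\beta\in(0,1)$, and coordinatewise to zero in regime $1$.

### Previous results

Breiman [Br] conjectured that if $T_n$ has a nondegenerate limit for one integrable $X$, then $Y$ is in a regime $\beta<1$.

- Mason and Zinn [MZ] proved this when $E|X|^p<\infty$ for some $p>2$.
- Kevei and Mason [KM16] proved it for a class containing the marks with finite variance and those attracted to a stable law of index in $(1,2)$.
- Lenzi [Le, Theorem 1.1] proved the conjecture, and more. If $X$ is integrable and nonconstant and $T_n$ converges in law, then $Y$ is in some regime $\beta\in[0,1]$. He also showed that this fails for a Cauchy mark.
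- Pavlenkov [Pa] has since obtained subsequential results, again for integrable marks.

For nonintegrable marks, Kevei and Mason [KM12] proved the direct statement that $T_n$ converges in regime $\beta\in(0,1)$ if $E|X|^{\beta+\epsilon}<\infty$. I know of no earlier converse for nonintegrable marks.

### New results

Say that $X$ is of *Cauchy type* if $Ee^{iuX}=e^{-\gamma u}$ for all $u\ge0$ and some $\gamma\in\mathbb C$. Equivalently, $X$ is constant or has a Cauchy law with arbitrary location and scale.

**Theorem 1.** *Let $X$ be any real random variable that is not of Cauchy type. If $T_n$ converges in law, then $Y$ is in regime $\beta$ for some $\beta\in[0,1]$.*

The hypothesis cannot be weakened. If $X$ is of Cauchy type, then $T_n\Rightarrow X$ for every $Y$. This includes $P(Y=4^j)=2^{-j}$, $j\ge1$, which is in no regime.

The other conclusions of [Le, Theorem 1.1], on the ranked weights and on all integrable marks, depend only on the regime. They therefore follow from convergence for any one mark not of Cauchy type.

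**Theorem 2.** *Let $X$ not be of Cauchy type. Then $T_n$ converges in law to some $T$ if and only if one of the following holds.*

1. *$Y$ is in regime $0$ and $P(|X|Y>x,\ Y\le x)=o(\bar G(x))$. Then $T$ has the law of $X$.*
2. *$Y$ is in regime $\beta\in(0,1)$ and the limits $c_\pm=\lim_{x\to\infty}P(\pm XY>x)/\bar G(x)$ exist and are finite. Then $d_\pm:=c_\pm-EX_\pm^\beta\ge0$ and, for $w>0$,*
$$E\frac1{w-iT}=\frac{E(w-iX)^{\beta-1}}{E(w-iX)^\beta+d_+e^{-i\pi\beta/2}+d_-e^{i\pi\beta/2}}.\tag{1.1}$$
3. *For some $a_n>0$, $S_n/a_n\to1$ in probability and $a_n^{-1}\sum_{i\le n}X_iY_i$ converges in law.*

*The limit is of Cauchy type exactly in case 3.*

In particular, **with no assumption on $X$, a limit that is neither constant nor Cauchy forces $\bar G$ to be regularly varying with index in $(-1,0]$.**

The terms $d_\pm$ can be nonzero, by a known phenomenon for tails of products [EG]. Let $X$ and $Y$ both have tail $x^{-\beta}(1+\log x)^{-2}$ for $x\ge1$. Splitting at $\sqrt x$ and using dominated convergence gives $c_+=2EX^\beta$. So $T_n$ converges, but not to the $\mathrm{PD}(\beta,0)$-weighted mean of $X$, which corresponds to $d_\pm=0$.

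### Method

Suppose that $T_n$ converges and $Y$ is in no regime. Section 3 shows that $P(|X|>x)=O(1/x)$. This gives enough regularity to turn the nonlinear convergence hypothesis into an exact linear equation for the scaling limits of the law of $Y$ (Section 4). Section 5 shows that this equation admits essentially one power solution unless the limit is of Cauchy type. Section 6 derives the contradiction.

The use of expected power sums comes from [MZ, KM16, Le]. Lemma 6 and the Mellin comparison in Section 3 adapt arguments of [Le]. Stieltjes transforms in this setting go back to Lamperti [La]. Proposition 10 is related to characterizations of Cauchy laws by Dirichlet and Poisson–Dirichlet means [LiR, Ha, LP]. Lenzi's theorem itself is not used.

Besides Karamata theory [BGT] and textbook analysis, we use three results.

- **Landau's theorem.** The Laplace or Mellin transform of a positive measure is singular at a finite abscissa of convergence.
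- **The Deny–Lau–Rao theorem** [LaR]. Let $\kappa$ be a $\sigma$-finite nonlattice measure on $(0,\infty)$. Every positive continuous solution of $\varphi(x)=\int\varphi(x+y)\kappa(dy)$ on $\mathbb R$ is a multiple of $e^{\beta x}$, where $\beta$ is the unique number with $\int e^{\beta y}\kappa(dy)=1$.
- **The corona theorem** [Ca]. If $\ell_1,\ell_2$ are bounded and holomorphic on a half-plane and $\inf(|\ell_1|+|\ell_2|)>0$, then $A_1\ell_1+A_2\ell_2=1$ for some bounded holomorphic $A_1,A_2$.

## 2. Preliminaries

In Sections 2–6 we assume $T_n\Rightarrow T$. Let $\chi$ and $\chi_T$ be the characteristic functions of $X$ and $T$. Put
$$K=1-\Re\chi,\qquad g(w)=E\frac1{w-iT}\quad(\Re w>0),$$
$$\Phi(r)=E(1-e^{-rY}),\qquad \alpha(r)=\frac{r\Phi'(r)}{\Phi(r)}\in(0,1).$$
By Karamata theory, $Y$ is in regime $\beta$ if and only if $\alpha(r)\to\beta$ as $r\downarrow0$. For $\beta<1$ we then have $\Phi(1/x)\sim\Gamma(1-\beta)\bar G(x)$. Regime $1$ is equivalent to $S_n/a_n\to1$ in probability for some $a_n$. See [BGT, §1.7, Corollary 8.1.7 and Theorem 8.8.1].

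### Scaling limits

Given $\rho_n\to0$, put $t_n=1/\Phi(\rho_n)$. For any function $J$ write $J^{(n)}(r)=t_nJ(\rho_nr)$, and let $\phi_n=\Phi^{(n)}$. Then $\phi_n'(r)$ and $\phi_n(r)/r$ are the Laplace transforms of
$$\mu_n(dy)=t_n\,y\,P(\rho_nY\in dy),\qquad \pi_n(dy)=t_n\bar G(y/\rho_n)\,dy .$$
We have $r\phi_n'(r)\le\phi_n(r)\le\max(1,r)$. So along a subsequence $\mu_n\to\mu$ and $\pi_n\to\pi$, when tested against continuous, exponentially decaying functions on $[0,\infty)$. Also $\phi_n\to\phi$ locally uniformly on $(0,\infty)$, with all derivatives.

We call $\phi$ a *scaling limit*. It satisfies $\phi(1)=1$ and
$$\phi(r)=k+\mu\{0\}r+\int(1-e^{-ry})\nu(dy),\qquad \pi(dy)=\mu\{0\}\delta_0(dy)+(k+\nu(y,\infty))\,dy,$$
where $k\ge0$ and $\nu(dy)=\mu(dy)/y$ on $(0,\infty)$.

**Lemma 3.** *If $Y$ is in no regime, there is a nonempty open interval $I\subset(0,1)$ such that, for every $c\in I$, some scaling limit satisfies*
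$$\phi'(1)=c,\qquad \phi''(1)\le-c(1-c).\tag{2.1}$$

*Proof.* Take $I=(\liminf_{r\downarrow0}\alpha,\limsup_{r\downarrow0}\alpha)$. Choose $\rho_n\to0$ with $\alpha(\rho_n)=c$ and $\alpha'(\rho_n)\le0$, and pass to the limit. ∎

Define $\mathcal A_t[J]=\int_0^\infty t^2e^{-t\Phi(r)}J(r)\Phi'(r)\,dr$.

**Lemma 4.** *Let $\phi=\lim\phi_n$ be nonconstant. Suppose $|J_n|\le C\Phi$ and $\mathcal A_{tt_n}[J_n]\to c$ for every rational $t>0$. Then $J_n^{(n)}\to c\phi$ in the sense of distributions on $(0,\infty)$.*

*Proof.* Let $j_n=J_n^{(n)}\circ\phi_n^{-1}$, extended by zero beyond $\phi_n(\infty)$. Then $|j_n(v)|\le Cv$ and $t^2\int e^{-tv}j_n(v)\,dv\to c$. By uniqueness of Laplace transforms, $j_n(v)/v\to c$ weak-$*$ in $L^\infty$. Change variables back, using $\phi_n\to\phi$ locally in $C^1$ and $\phi'>0$. ∎

### Poissonization

Let $U_t$ and $V_t$ be the sums of $X_iY_i$ and of $Y_i$ over a sample of independent Poisson$(t)$ size. Then $\tilde T_t=U_t/V_t\Rightarrow T$ as $t\to\infty$. Let $W_j=Y_j/V_t$ be the nonzero weights, and put $m_t(p)=E\sum_jW_j^p$.

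Mecke's formula and $V^{-p}=\Gamma(p)^{-1}\int_0^\infty r^{p-1}e^{-rV}dr$ give, for $p>0$,
$$m_t(p)=\int_0^\infty te^{-t\Phi}\,dH_p=\mathcal A_t[H_p]+t\Phi(\infty)e^{-t\Phi(\infty)},\tag{2.2}$$
where
$$H_p(r)=\frac1{\Gamma(p)}E\int_0^{rY}u^{p-1}e^{-u}du=\frac1{\Gamma(p)}\int_0^\infty u^{p-1}e^{-u}\bar G(u/r)\,du .$$
Note that $H_p\le H_1=\Phi$ for $p\ge1$, and $H_2=(1-\alpha)\Phi$.

For $\theta\ge0$ put
$$\Psi_\theta(r)=E[1-e^{-rY}\chi(\theta rY)],\qquad F_\theta(r)=E[Ye^{-rY}\chi(\theta rY)],\qquad D_\theta=\Psi_\theta/\Phi-1 .$$
Then $|F_\theta|\le\Phi'$ and $\Phi\,\Re D_\theta=E[e^{-rY}K(\theta rY)]\ge0$. Moreover,
$$Ee^{-r(V_t-i\theta U_t)}=e^{-t\Psi_\theta(r)},\qquad E[V_te^{-r(V_t-i\theta U_t)}]=tF_\theta(r)e^{-t\Psi_\theta(r)}.$$
Integrating the second identity over $r$ gives
$$\int_0^\infty tF_\theta e^{-t\Psi_\theta}dr=E\Big[\frac{1_{\{V_t>0\}}}{1-i\theta\tilde T_t}\Big]\longrightarrow E\frac1{1-i\theta T}.\tag{2.3}$$
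Finally, put
$$\sigma(\theta)=E\min(1,\theta|T|),\qquad \varepsilon(\theta)=E\frac{\theta^2T^2}{1+\theta^2T^2},\qquad \varepsilon_X(\theta)=E\frac{\theta^2X^2}{1+\theta^2X^2},$$
so that $\sigma^2\le2\varepsilon$.

**Lemma 5.** *There are $\theta_0,r_0>0$ such that $|D_\theta(r)|\le1$ for $\theta\le\theta_0$ and $r\le r_0$. In particular, $D_\theta(r)$ is bounded on $[0,\theta_0]\times(0,\infty)$. For $\theta\le\theta_0$,*
$$\limsup_{r\downarrow0}|D_\theta(r)|\le C\sigma(\theta),\qquad \limsup_{r\downarrow0}\Re D_\theta(r)\le C\varepsilon(\theta).$$

*Proof.* With $t=1/\Phi(r)$,
$$1-e^{-D_\theta(r)}=e\,E\big[e^{-rV_t}(1-e^{i\theta rV_t\tilde T_t})\big].$$
The right side has modulus at most $2e\,E\min(1,\theta|\tilde T_t|)$ and real part at most $2e\,E\min(1,\theta^2\tilde T_t^2)$. By tightness, the modulus is at most $1/2$ for small $\theta$ and $r$.

Since $D_0=0$ and $D_\theta$ is continuous in $\theta$, $-D_\theta$ is then the principal logarithm of $e^{-D_\theta}$. Hence $|D_\theta|\le2|1-e^{-D_\theta}|$ and $\Re D_\theta\le-\log\Re e^{-D_\theta}\le2\Re(1-e^{-D_\theta})$. ∎

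**Lemma 6.** *If $T$ is not of Cauchy type, then $\limsup_{r\downarrow0}\alpha(r)<1$. Consequently, for some $b\in(0,1)$,*
$$\Phi(rx)\le Cx^b\Phi(r)\qquad(r>0,\ x\ge1).\tag{2.4}$$

*Proof.* Suppose $\alpha(\rho_n)\to1$. A corresponding scaling limit has $\phi'(1)=\phi(1)$, so $\phi(r)=r$. For each integer $j\ge1$ we get $\rho_nV_{jt_n}\to j$ in probability, and hence $\rho_nU_{jt_n}\Rightarrow jT$. Thus $\chi_T(ju)=\chi_T(u)^j$ for all $j$ and $u$, and $T$ is of Cauchy type.

To obtain (2.4), integrate the bound $\alpha\le b$ near $0$ and use that $\Phi$ is bounded. ∎

The last lemma is the Fejér kernel argument from the Wiener–Ikehara theorem.

**Lemma 7.** *Let $\lambda\ge0$ be a measure on $\mathbb R$ that integrates $e^{-\delta|x|}$ for every $\delta>0$. Let $h$ be bounded and measurable, and put*
$$\Theta_\delta(y)=\int e^{-\delta|x|-ixy}\,(\lambda(dx)-h(x)dx).$$

*(a) If $\Theta_\delta(y)$ is bounded for small $\delta$ and $|y|$, then $\sup_x\lambda[x,x+1]<\infty$.*

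*(b) If $h$ is constant and $\Theta_\delta\to0$ locally uniformly as $\delta\downarrow0$, then $\lambda=h\,dx$.*

*Proof.* Let $\mathcal F_\tau(x)=\frac1{2\pi}\int_{-\tau}^\tau(1-|y|/\tau)e^{ixy}dy\ge0$. Then
$$\int\mathcal F_\tau(x_0-x)e^{-\delta|x|}(\lambda(dx)-h(x)dx)=\frac1{2\pi}\int_{-\tau}^\tau(1-|y|/\tau)e^{ix_0y}\Theta_\delta(y)\,dy .$$
Let $\delta\downarrow0$, using monotone convergence for $\lambda$. In (a), $\mathcal F_\tau*\lambda$ is bounded for small $\tau$, which gives the claim. In (b), $\mathcal F_\tau*\lambda=h$ for every $\tau$. Use (a) and let $\tau\to\infty$. ∎

## 3. The mark has at most Cauchy tails

**Proposition 8.** *If $Y$ is in no regime, then $P(|X|>x)=O(1/x)$, and $E|T|^p<\infty$ for $0<p<1$.*

### Step 1: a linear approximation

Let $L_t(\theta)=E\sum_j\varepsilon_X(\theta W_j)$. Since $\varepsilon_X(\theta W_j)=\int_0^\infty V_te^{-rV_t}K(\theta rY_j)\,dr$, Mecke's formula gives
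$$L_t(\theta)=\int_0^\infty te^{-t\Phi}\Big(E[Ye^{-rY}K(\theta rY)]+t\Phi'\,E[e^{-rY}K(\theta rY)]\Big)dr.\tag{3.1}$$
Fix $\theta\le\theta_0$. Write $M=F_\theta/\Phi'$, $D=D_\theta$ and $x=t\Phi(r)$. Let $\langle\cdot\rangle$ denote integration against $te^{-t\Phi}\Phi'dr=e^{-x}dx$. Then $L_t=\Re\langle1-M+xD\rangle$, which is bounded uniformly in $t$ and $\theta\le\theta_0$. By (2.3), $\Re\langle1-Me^{-xD}\rangle\to\varepsilon(\theta)$.

Since $\Re D\ge0$ and $|M|\le1$,
$$|(1-Me^{-xD})-(1-M+xD)|\le\tfrac12x^2|D|^2+x|D||1-M|,\qquad |1-M|^2\le2\Re(1-M).$$
Lemma 5 and the Cauchy–Schwarz inequality give $|L_t-\varepsilon|\le C\sigma^2+C\sigma\sqrt{L_t}+o(1)$. As $\sigma^2\le2\varepsilon$, it follows that
$$\limsup_{t\to\infty}|L_t(\theta)-\varepsilon(\theta)|\le C\sigma(\theta)\sqrt{\varepsilon(\theta)}\qquad(\theta\le\theta_0).\tag{3.2}$$

By (2.2), $m_t(2)\ge e^{-1}(1-\alpha(r))$ at $t=1/\Phi(r)$. Since $Y$ is not in regime $1$, $\limsup m_t(2)>0$. Also $L_t(\theta)\ge m_t(2)\varepsilon_X(\theta)$. Hence, for $\theta\le\theta_0$ and $u>0$,
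$$\varepsilon_X(\theta)\le C\varepsilon(\theta),\qquad K(\theta u)\le4(1+u^2)\varepsilon_X(\theta)\le C(1+u^2)\varepsilon(\theta).\tag{3.3}$$
Let $a=\sup\{p\ge0:\varepsilon(\theta)=O(\theta^p)\text{ as }\theta\downarrow0\}$.

### Step 2: $a<1$ is impossible

Suppose $a<1$. Then $ET^2=\infty$, so $\varepsilon(\theta)/\theta^2\to\infty$. For every $B$ we have $\sigma\le\theta B+(2\varepsilon P(|T|>B))^{1/2}$. So the right side of (3.2) is $o(\varepsilon(\theta))$ as $\theta\downarrow0$.

We average over $\theta$, in the spirit of Pólya peaks. For each $m\ge1$ there is a Lipschitz function $\omega_m\ge0$, with compact support in $(0,\theta_0/m]$, such that
$$\int\varepsilon\,\omega_m\frac{d\theta}\theta=1,\qquad \int\varepsilon\,|\theta\omega_m'+a\omega_m|\frac{d\theta}\theta\le\frac2m .$$
To construct it, start with $\omega(\theta)=\theta^{-a-1/m}\min(1,(\theta/\delta)^{2/m})$, which satisfies $|\theta\omega'+a\omega|=\omega/m$. The integral $\int_0^1\varepsilon\omega\,d\theta/\theta$ is finite. It tends to infinity as $\delta\downarrow0$, by the definition of $a$ and the monotonicity of $\varepsilon$. A fixed cutoff near $\theta_0/m$ adds to the second integral an amount bounded in $\delta$. Choose $\delta$ small, then cut off sufficiently near $0$, and normalize.

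Put $K_m(u)=\int K(\theta u)\omega_m(\theta)\,d\theta/\theta$. Then
$$uK_m'(u)-aK_m(u)=-\int K(\theta u)(\theta\omega_m'+a\omega_m)\frac{d\theta}\theta .$$
By (3.3), $K_m\le C(1+u^2)$ and $|uK_m'-aK_m|\le C(1+u^2)/m$. So along a subsequence $K_m(u)\to cu^a$ on $(0,\infty)$, for some $c\ge0$.

Define
$$B_m(r)=E\int_0^{rY}e^{-u}K_m(u)\,du,\qquad R_m(r)=E[e^{-rY}K_m(rY)].$$
Then $B_m\le C\Phi$ and $r(B_m+R_m)'=E[e^{-rY}\,rY\,K_m'(rY)]$. By Lemma 5 and Fatou's lemma, there are $r_m>0$ such that
$$R_m\le C\Phi,\qquad |r(B_m+R_m)'-aR_m|\le C\Phi/m\qquad\text{on }(0,r_m].\tag{3.4}$$
Put $J_m=(B_m+R_m)1_{(0,r_m]}$. Average (3.1) and (3.2) against $\omega_m\,d\theta/\theta$, and integrate the first term of (3.1) by parts. This gives
$$\lim_{m\to\infty}\limsup_{t\to\infty}|\mathcal A_t[J_m]-1|=0 .$$

Let $\phi=\lim\phi_n$ be any nonconstant scaling limit. We have $B_m^{(n)}(r)=r\int e^{-ry}K_m(ry)\pi_n(dy)$. As $n\to\infty$ and then $m\to\infty$, this converges locally boundedly to
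$$B(r)=c\,r^{1+a}\int_{(0,\infty)}e^{-ry}y^a\pi(dy).$$
Choose $n=n(m)$ growing so fast that $r_m/\rho_n\to\infty$, that $B_m^{(n)}\to B$ in $L^1_{\rm loc}$, and that $\mathcal A_{tt_n}[J_m]\to1$ for every $t>0$. Lemma 4 gives $B_m^{(n)}+R_m^{(n)}\to\phi$ as distributions. By (3.4),
$$r\phi'=a(\phi-B).$$

Since $\phi$ is nonconstant, $a>0$. Thus $(r^{-a}\phi)'=-ac\int e^{-ry}y^a\pi(dy)\le0$. In particular $\pi\{0\}=\lim_{r\to\infty}\phi(r)/r=0$. Integrate over $(r,\infty)$ and insert
$$y^{a-1}=\frac1{\Gamma(1-a)}\int_0^\infty v^{-a}e^{-vy}dv.\tag{3.5}$$
For some $c'\ge0$ this gives
$$\phi(r)=c'r^a+\frac{ac}{\Gamma(1-a)}\int_1^\infty(x-1)^{-a}\phi(rx)\frac{dx}x .$$
If $c=0$, then $\phi(r)=r^a$. If $c>0$, then $c'=0$, since otherwise the integral diverges. The Deny–Lau–Rao theorem then gives $\phi(r)=r^\beta$, with $\beta$ determined by $a$ and $c$. In both cases there is at most one nonconstant scaling limit, contradicting Lemma 3.

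### Step 3: the case $a\ge1$

Now $E|T|^p<\infty$ for $0<p<1$, and the same holds for $X$ by (3.3). So the right side of (3.2) is $O(\theta^{5/4})$.

If $T$ is of Cauchy type, then $\varepsilon(\theta)=O(\theta)$ and (3.3) finishes the proof. Otherwise (2.4) holds. For $b<p<1$, formula (3.5) with $p$ in place of $a$ gives
$$H_p(r)=\Phi(r)+\frac{\sin\pi p}\pi\int_1^\infty(x-1)^{-p}[\Phi(rx)-\Phi(r)]\frac{dx}x .$$
Here $0\le\Phi(rx)-\Phi(r)\le\min(x-1,Cx^b)\Phi(r)$. By (2.2), $\sup_tm_t(p)<\infty$ for every $p>b$, and
$$m_t'(1)=-\mathcal A_t[\mathcal I\Phi],\qquad\text{where}\quad \mathcal I\Phi(r)=\int_0^\infty\frac{\Phi(re^y)-\Phi(r)}{e^y-1}\,dy\le C\Phi(r).$$

We claim that $m_t'(1)$ does not converge. If it converged to $-c$, Lemma 4 would give $\mathcal I\phi=c\phi$ for every nonconstant scaling limit. Let $\xi$ be the driftless subordinator with Lévy measure $dy/(e^y-1)$. Since $Ee^{b\xi_1}<\infty$, the compensation formula gives $E\phi(re^{\xi_1})=e^c\phi(r)$. By the Deny–Lau–Rao theorem, $\phi$ is a power determined by $c$. This contradicts Lemma 3.

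Choose two sequences of times along which $m_t'(1)$ has different limits. Along subsequences, the measures $E\sum_j\delta_{W_j}$ on $(0,1]$ have vague limits $\kappa$ and $\tilde\kappa$. Integrals of continuous functions that are $O(x^p)$ for some $p>b$ also converge. So
$$d(p)=\int x^p(\kappa-\tilde\kappa)(dx)$$
is holomorphic on $\Re p>b$, and $d'(1)\ne0$.

The function $Q(\theta)=\int\varepsilon_X(\theta x)(\kappa-\tilde\kappa)(dx)$ is $O(\theta^{5/4})$ at zero, by (3.2). It is $O(\theta^p)$ at infinity for every $p\in(b,1)$. For $b<\Re p<1$,
$$\int_0^\infty\theta^{-p-1}Q(\theta)\,d\theta=\frac\pi{2\sin(\pi p/2)}\,d(p)\,E|X|^p .$$
The left side is holomorphic on $b<\Re p<5/4$. Hence $E|X|^p$ continues to a neighbourhood of $1$ with at most a simple pole.

Apply Lemma 7(a) to $\lambda(dx)=E[|X|;\log|X|\in dx]$ restricted to $(0,\infty)$. Take for $h$ the multiple of $1_{(0,\infty)}$ that cancels the pole. We obtain $\sup_{x\ge1}E[|X|;\,x<|X|\le ex]<\infty$, and so $P(|X|>x)=O(1/x)$. ∎

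## 4. An exact linear equation

In this section assume $P(|X|>x)=O(1/x)$. Then $K(u)\le C_0u$ for $u\ge0$, with some $C_0>0$.

Let $\phi=\lim\phi_n$ be nonconstant, and put $y_0=\min\operatorname{supp}\mu$. For $q>0$ and $\Re w>0$ define
$$\psi_n(q,w)=\int\frac{1-e^{-qwy}\chi(qy)}y\,\mu_n(dy),\qquad f_n(q,w)=\int e^{-qwy}\chi(qy)\,\mu_n(dy).$$
Then $\partial_w\psi_n=qf_n$. Also $f_n\to f$ locally uniformly, where $f$ is defined in the same way from $\mu$.

**Proposition 9.** *Along a subsequence, $\psi_n$ converges locally uniformly to a function $\psi$. There is $u_0>0$ such that, with $q_0=u_0/y_0\in(0,\infty]$,*
$$g(w)\,\partial_q\psi(q,w)=f(q,w)\qquad(0<q<q_0,\ \Re w>0).\tag{4.1}$$

The idea is to read (2.3) as a formula for the Cauchy transform of a measure on the curve $q\mapsto\psi(q,w)$. Then (4.1) is the jump relation across that curve. A priori the curve may be rough and have loops, and we exclude this by induction on scales.

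### Step 1: estimates

Fix a real $w\ge1/\theta_0$ and use the variable $r=qw$. Thus we write $\psi_n(r)=t_n\Psi_{1/w}(\rho_nr)$ and $f_n(r)=t_n\rho_nF_{1/w}(\rho_nr)$. We have
$$|f_n|\le\phi_n',\qquad 0\le\Re\psi_n-\phi_n\le C_0\frac rw\phi_n',\qquad |f_n-\phi_n'|^2\le2C_0\frac rw\phi_n'|\phi_n''|,\tag{4.2}$$
$$|\psi_n(r+2h)-2\psi_n(r+h)+\psi_n(r)|\le2h^2|\phi_n''(r)|+4C_0\frac hw\phi_n'(r)\qquad(h>0).\tag{4.3}$$
The last bound in (4.2) follows from $|1-\chi|^2\le2K$ and Cauchy–Schwarz. For (4.3), put $\zeta=1-iX/w$. The second difference of $e^{-ry\zeta}$ is $e^{-ry\zeta}(1-e^{-hy\zeta})^2$, and $E|1-e^{-hy\zeta}|^2\le2h^2y^2+4K(hy/w)$.

We use the following elementary fact.

> **(Z)** If all second differences of a continuous function on a compact interval have modulus at most $B$, then the function is within $B$ of its chord.

To prove it, take a point where the deviation from the chord is largest, and reflect the nearer endpoint about that point.

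By Lemma 5, $|\psi_n|\le2\phi_n$ on any bounded interval for large $n$. With (4.3) and (Z), this gives local equicontinuity. So a subsequence converges locally uniformly for one $w$. It then converges for all complex $w$, because $\partial_w\psi_n=qf_n$. The estimates (4.2) and (4.3) pass to the limit.

Let $\delta>0$ be a sufficiently small absolute constant. All $O$-constants in the rest of this section are absolute. Put $u_0=\delta^2/C_0$, fix $0<q_1<q_2<q_0$, and let $L=C_0q_2/\delta$. Then $y_0<\delta/L$.

Since $|\phi''(r)|/\phi'(r)\to y_0$ as $r\to\infty$, there is $r_1>0$ with $|\phi''|\le(\delta/L)\phi'$ on $[r_1,\infty)$. Take $w\ge1/\theta_0$ so large that
$$q_1w\ge r_1+L,\qquad |wg(w)-1|\le\delta,\qquad \frac{C_0\phi(r_1)}w\le\frac{\phi(r_1+L)-\phi(r_1)}4 .$$
Fix $r_*\in[q_1w,q_2w]$ and put $A=\phi'(r_*)$. For $x>-r_*$ define
$$Z_n(x)=\frac{\psi_n(r_*+x)-\psi(r_*)}A,\qquad v_n(x)=\frac{\phi_n(r_*+x)-\phi(r_*)}A,\qquad Z=\lim Z_n .$$
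On $[-L,L]$ we have $\phi'(r_*+x)=A(1+O(\delta))$. Hence (4.2) gives
$$\Re Z(x)=x+O(\delta L),\qquad f(r_*+x)/A=1+O(\delta)\qquad(|x|\le L).\tag{4.4}$$
Since $C_0/w\le\delta$, (4.3) shows that the second differences of $Z$ with step $h$ in $[-L,L]$ are $O(\delta h)$.

For large $n$ we claim that
$$|v_n(x)|\ge L/2,\qquad \Re Z_n(x)/v_n(x)\ge1/2\qquad(|x|\ge L).\tag{4.5}$$
The first bound follows from monotonicity. For $x\ge L$, the second follows from $\Re Z_n\ge v_n-\delta L$. For $r=r_*+x\le r_*-L$, it suffices by (4.2) to check that
$$C_0(r/w)\phi_n'(r)\le\tfrac12(\phi(r_*)-\phi_n(r)).$$
For $r\le r_1$, the left side is at most $C_0\phi_n(r_1)/w$, and the choice of $w$ applies. On $[r_1,r_*-L]$, use uniform convergence and
$$C_0(r/w)\phi'(r)\le\delta L\phi'(r)\le\delta e^\delta(\phi(r+L)-\phi(r)).$$

### Step 2: a contour identity

Let $\Im\omega>0$ and $|\omega|\le L/8$. Suppose the vertical rays $\pm(\omega+i[0,\infty))$ miss $Z([-L,L])$. We claim that
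$$\int_{-L}^L\frac{f(r_*+x)}A\,\frac{2\omega\,dx}{Z(x)^2-\omega^2}=2\pi i\,wg(w)+O(|\omega|/L).\tag{4.6}$$

For $\Re z<0$, (2.3) and dominated convergence give
$$G_n(z):=\int_0^\infty\frac{f_n(r)\,dr}{(\psi_n(r)-z)^2}=\int_0^\infty e^{tz}\int_0^\infty tf_ne^{-t\psi_n}dr\,dt\longrightarrow-\frac{wg(w)}z .$$
Let $z_\pm=\psi(r_*)\pm A\omega$. These points have positive real part, since $AL\le Ar_*\le\phi(r_*)\le\Re\psi(r_*)$.

For a large $B$, join $z_-$ to $z_+$ as follows. Go down to $\Im z=-B$, left to $\Re z=-1$, up to $\Im z=B$, right to $\Re z=\Re z_+$, and down to $z_+$.

For large $n$, this path has distance at least $c(1+\phi_n(r))$ from $\psi_n(r)$, where $c>0$ is independent of $n$ and $r$. For $r\le r_*+L$, this follows from $\Re\psi_n\ge0$, $|\psi_n|\le2\phi_n$, the hypothesis on the rays, and (4.5). For larger $r$, it follows from $\Re\psi_n\ge\max(\phi_n,\Re\psi(r_*)+AL/4)$.

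Since $|f_n|\le\phi_n'$, the $G_n$ are holomorphic and uniformly bounded on a connected neighbourhood of the path. By Vitali's theorem they converge there to $-wg(w)/z$. The path goes clockwise around $0$, so integration along it yields
$$\int_{-r_*}^\infty\frac{f_n(r_*+x)}A\,\frac{2\omega\,dx}{Z_n(x)^2-\omega^2}\longrightarrow wg(w)\Big(2\pi i-\log\frac{z_+}{z_-}\Big).$$
The logarithm is $O(|\omega|/L)$. By (4.5) and $|f_n|\,dx/A\le dv_n$, the range $|x|\ge L$ also contributes $O(|\omega|/L)$. This proves (4.6).

### Step 3: induction on scales

For $\ell=L,L/2,L/4,\dots$ put $\lambda_\ell=(Z(\ell)-Z(-\ell))/(2\ell)$. By (Z) and $Z(0)=0$,
$$Z(x)=\lambda_\ell x+O(\delta\ell)\quad(|x|\le\ell),\qquad\text{and so}\quad\lambda_{\ell/2}=\lambda_\ell+O(\delta).\tag{4.7}$$
We show that $|\lambda_\ell-1|\le1/4$ for every such $\ell$. Assume this at all larger scales, and write $\lambda=\lambda_\ell$. Then $\Re\lambda\ge1/2$, and $\Re Z(x)/x\ge1/2$ for $\ell\le|x|\le L$. For $\ell=L$, these two facts follow instead from (4.4).

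Take $\omega=i\eta\lambda$ with $\eta=\sqrt\delta\,\ell/|\lambda|$. The two rays have distance $\sqrt\delta\,\ell$ from the line $\lambda\mathbb R$, and their real parts have modulus at most $\sqrt\delta\,\ell$. They therefore miss $Z([-L,L])$, and (4.6) applies.

The range $|x|\ge\ell$ contributes $O(\sqrt\delta)$ to (4.6). On $|x|\le\ell$, (4.7) gives $Z(x)\pm\omega=(\lambda x\pm\omega)(1+O(\sqrt\delta))$. So the integrand there equals
$$\frac1\lambda\,\frac{2i\eta}{x^2+\eta^2}\,(1+O(\sqrt\delta)).$$
Since $|1/\lambda|\le2$ and $\eta\le2\sqrt\delta\,\ell$, we obtain $1/\lambda=wg(w)+O(\sqrt\delta)=1+O(\sqrt\delta)$. For small $\delta$ this closes the induction.

It follows that $|Z(x)/x-1|\le1/2$ for $0<|x|\le L$. As $r_*$ was arbitrary, $\psi$ is Lipschitz on $[q_1w,q_2w]$.

At a point $r_*$ of differentiability, take $\omega=i\eta$ in (4.6), substitute $x=\eta s$, and let $\eta\downarrow0$. Dominated convergence gives $f(r_*)/\psi'(r_*)=wg(w)$. In the original variables,
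$$g(w)\,[\psi(q_2,w)-\psi(q_1,w)]=\int_{q_1}^{q_2}f(q,w)\,dq .$$
This holds for all large real $w$, hence for $\Re w>0$ by analyticity. Since $f$ is continuous and $\Re g>0$, (4.1) follows. ∎

## 5. Rigidity of exponents

Assume that $X$ and $T$ have finite absolute moments of all orders in $(0,1)$. For $\Re s<1$ and $\Re w>0$ put
$$\Delta_s(w)=E(w-iX)^{s-1}-g(w)\,E(w-iX)^s .$$
Call $s$ an *exponent* if $\Delta_s\equiv0$, and a *double exponent* if also $\partial_s\Delta_s\equiv0$.

**Proposition 10.** *Let $\beta\in[0,1)$ be an exponent. Then $T$ is of Cauchy type in each of the following cases:*

*(a) some $a\in[0,\beta)$ is an exponent;*

*(b) $\beta$ is a double exponent;*

*(c) $s_\pm=\beta\pm i\tau$ are both exponents, for some $\tau>0$.*

### Step 1: some multipliers

For $\Re s<1$ and $\Re p>\beta-1$ define
$$c_s(p)=\frac{\Gamma(1+p-\beta)\,\Gamma(1-s)}{\Gamma(1+p-s)\,\Gamma(1-\beta)},\qquad \ell_s(p)=\frac{(p-s)c_s(p)-(p-\beta)}{p-1}.$$
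The singularity of $\ell_s$ at $p=1$ is removable. A dot will denote $\partial_s$ at $s=\beta$.

We claim that, for some $\kappa\in(0,1-\beta)$, the following function is bounded away from zero on $\Re p\ge-\kappa$:
$$|\ell_a|\ \text{ in case (a)},\qquad |\dot\ell|\ \text{ in case (b)},\qquad |\ell_{s_+}|+|\ell_{s_-}|\ \text{ in case (c)}.\tag{5.1}$$

By Stirling's formula, $c_s(p)\sim p^{s-\beta}\Gamma(1-s)/\Gamma(1-\beta)$ as $|p|\to\infty$ in the half-plane. So $\ell_a\to-1$. Similarly, $\dot c\sim\dot\ell\sim\log p$. In case (c), the functions $c_{s_\pm}$ are bounded at infinity, and
$$c_{s_-}\ell_{s_+}+\ell_{s_-}\longrightarrow\frac{|\Gamma(1-\beta+i\tau)|^2}{\Gamma(1-\beta)^2}-1\ne0 .$$
By compactness, it remains to show that the function in (5.1) has no zero with $\Re p\ge0$.

*Cases (a) and (b).* For real $s\in(\beta-1,\beta)$, let $\xi_s>1$ have density proportional to $(x-1)^{\beta-s-1}x^{s-1}$. The beta integral gives $E\xi_s^{-p}=c_s(p)$. One integration by parts then gives
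$$\ell_s(p)+1=(1-\beta+s)\,E\Big[\frac1{\xi_s-1}\int_1^{\xi_s}v^{-p}dv\Big].$$
For $\Re p\ge0$ the expectation has modulus at most $1$. Hence $\Re\ell_s\le s-\beta<0$. Dividing by $s-\beta$ and letting $s\uparrow\beta$ gives $\Re\dot\ell\ge1$.

*Case (c).* Put $d_s(p)=\Gamma(1-s)/\Gamma(p-s)$. Then
$$\ell_s(p)=\frac{\Gamma(1+p-\beta)}{\Gamma(1-\beta)}\cdot\frac{d_s(p)-d_\beta(p)}{p-1}.$$
We have $\ell_{s_\pm}(1)\neq0$, because $\Gamma'/\Gamma$ is nonreal off the real axis.

Suppose $p\ne1$ is a common zero with $\Re p\ge0$, so that $d_{s_+}(p)=d_{s_-}(p)=d_\beta(p)$. Put $P=p-\beta$ and $Q=1-\beta$. By the Weierstrass product, $|1/\Gamma(x+iy)|$ is strictly increasing in $|y|$. So $|d_{s_+}|=|d_{s_-}|$ forces $P$ to be real. Also $P\ne0$, since there $d_\beta=0\neq d_{s_\pm}$. The equation $d_{s_-}=d_\beta$ now reads
$$\prod_{n\ge0}\frac{1+i\tau/(P+n)}{1+i\tau/(Q+n)}=1 .$$
If $P>0$, taking moduli gives $P=Q$, that is, $p=1$. If $Q-1\le P<0$, the product has argument
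$$-\arctan\frac\tau{|P|}-\sum_{n\ge0}\Big(\arctan\frac\tau{Q+n}-\arctan\frac\tau{P+1+n}\Big).$$
The sum lies in $[0,\pi/2)$ by telescoping, because $Q\le P+1\le Q+1$. So the argument lies in $(-\pi,0)$, a contradiction. This proves the claim.

### Step 2: linearization at infinity

Let $N(w)=\exp E\log(w-iT)$, so that $N'=gN$. As $w\to\infty$ with $|\arg w|\le\pi/4$, dominated convergence gives $N(w)/w\to1$ and $N'(w)\to1$. It also gives $N^{-s}E(w-iX)^s\to1$, locally uniformly in $s$.

Since $\partial_w[N^{-s}E(w-iX)^s]=sN^{-s}\Delta_s$, every exponent satisfies $E(w-iX)^s=N^s$. Therefore it satisfies
$$E(w-iX)^{s-1}=N'(w)N(w)^{s-1}.\tag{5.2}$$
At a double exponent, the same argument shows that the $s$-derivative of (5.2) holds too.

Take a large real $w_0$ and put $N_0=N(w_0)$. For $z\ge1$ define
$$w(z)=w_0+N_0(z-1),\qquad \eta(z)=N'(w(z))-1,\qquad \bar\eta(z)=\frac1z\int_1^z\eta(v)\,dv .$$
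Then $N(w(z))=N_0z(1+\bar\eta(z))$, and $\|\eta\|_\infty\to0$ as $w_0\to\infty$. We will show that $\eta=0$.

With $\Xi=(w_0-iX)/N_0-1$, we have $w(z)-iX=N_0(z+\Xi)$. For large $w_0$, $|z+\Xi|\ge z/2$ and $|\arg(z+\Xi)|\le3\pi/4$. Thus
$$e_s(z)=E(1+\Xi/z)^{s-1}-1$$
is holomorphic in $\Re s<1$ and bounded in $z\ge1$, locally uniformly in $s$.

By (5.2), at every exponent,
$$e_s=(1+\eta)(1+\bar\eta)^{s-1}-1=\eta+(s-1)\bar\eta+R_s .\tag{5.3}$$
Here the second equality defines $R_s$ for all $s$. For $s$ in a compact set,
$$|R_s|+|\partial_sR_s|\le C\|\eta\|_\infty(|\eta|+|\bar\eta|),\tag{5.4}$$
with $C$ independent of $w_0$. At a double exponent, the $s$-derivative of (5.3) holds as well.

### Step 3: a Hardy space argument

Extend these functions by zero to $(0,1)$, and work in $L^2((0,\infty),z^{-2\kappa-1}dz)$. The Mellin transform $\hat h(p)=\int z^{p-1}h(z)\,dz$ is, up to a constant, an isometry onto $L^2$ of the line $\Re p=-\kappa$.

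By the Paley–Wiener theorem, functions supported in $(0,1]$ correspond to the Hardy space $H^2$ of the half-plane $\Re p>-\kappa$. In particular, $\hat\eta$ is orthogonal to $H^2$. The transform of $\bar\eta$ is $\hat\eta/(1-p)$, so $\|\bar\eta\|\le\|\eta\|$.

For real $s\in(\beta-1,\beta)$, take expectations in the beta integral
$$\int_z^\infty(v-z)^{\beta-s-1}(v+\Xi)^{s-1}dv=B(\beta-s,1-\beta)\,(z+\Xi)^{\beta-1}.$$
This gives $E\,e_s(z\xi_s)=e_\beta(z)$ for $z\ge1$. The left side, as a function on $(0,\infty)$, has Mellin transform $c_s\hat e_s$. Therefore $c_s\hat e_s-\hat e_\beta\in H^2$.

The map $s\mapsto(c_s\hat e_s-\hat e_\beta)/(p+2)$ is holomorphic on $\Re s<1$ with values in $L^2$. By the identity theorem, all its values and derivatives lie in the closed subspace $H^2$.

Suppose $h\in H^2$, and $A$ is holomorphic with at most linear growth on $\Re p\ge-\kappa$. If $Ah\in L^2$, then $Ah\in H^2$: multiply by $n/(p+n)$ and let $n\to\infty$.

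Using this with $A=p+2$, and inserting (5.3), we get
$$\ell_s\hat\eta+c_s\hat R_s-\hat R_\beta\in H^2\tag{5.5}$$
for $s=a$ in case (a), and for $s=s_\pm$ in case (c). In case (b), we differentiate at $s=\beta$ and use $A=(p+2)/\dot\ell$, which gives
$$\hat\eta+\big(\dot c\,\hat R_\beta+\widehat{\dot R}\,\big)/\dot\ell\in H^2 .$$
In case (a), divide (5.5) by $\ell_a$. In case (c), combine the two relations (5.5) using bounded holomorphic $A_\pm$ with $A_+\ell_{s_+}+A_-\ell_{s_-}=1$. These exist by (5.1) and the corona theorem.

In every case we obtain $\hat\eta+\mathcal E\in H^2$. Here $\mathcal E$ is a combination of transforms of remainders, with bounded coefficients independent of $w_0$. By orthogonality and (5.4),
$$\|\hat\eta\|\le\|\mathcal E\|\le C\|\eta\|_\infty\|\hat\eta\|.$$
For large $w_0$ this forces $\eta=0$. Hence $N(w)=w+\gamma$ for some $\gamma$, and $g(w)=1/(w+\gamma)$. Since $g$ is the Laplace transform of $\chi_T$, the variable $T$ is of Cauchy type. ∎

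## 6. Proof of Theorem 1

Suppose that $X$ is not of Cauchy type and $Y$ is in no regime. By Proposition 8, the results of Sections 4 and 5 apply. Fix $c\in I$ and a scaling limit $\phi$ satisfying (2.1). Since $\phi''(1)<0$, we have $\nu\ne0$.

### Step 1: consequences of (4.1)

*Suppose $T$ is of Cauchy type*, so that $g(w)=1/(w+\gamma)$. Then (4.1) says $q\,\partial_q\psi=(w+\gamma)\,\partial_w\psi$. For $q_1<q_0$ and large $r$, the function $q\mapsto\psi(q,r/q-\gamma)$ is therefore constant on $(0,q_1)$.

Its $r$-derivative is $\int e^{-ry}e^{\gamma qy}\chi(qy)\mu(dy)$. This is also constant in $q$, and letting $q\downarrow0$ identifies it as $\phi'(r)$. By uniqueness of Laplace transforms,
$$\chi(qy)=e^{-\gamma qy}\qquad(y\in\operatorname{supp}\mu,\ 0<q<q_0).$$
If $y_0=0$, then $q_0=\infty$ and $X$ is of Cauchy type, which is excluded. So $y_0>0$, and
$$\text{for some }\gamma,\quad \chi(u)=e^{-\gamma u}\ \text{ for all sufficiently small }u\ge0 .\tag{6.1}$$

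*Suppose $T$ is not of Cauchy type.* By (2.4), $\mu_n[0,y]\le e\,\phi_n'(1/y)\le Cy^{1-b}$ for $y\le1$. Thus $\mu\{0\}=0$, and $y^{p-1}$ is uniformly integrable near $0$ under $(\mu_n)$ for $b<p<1$.

Since $|1-\chi(u)|\le C_pu^p$ for such $p$, we may pass to the limit in $\psi_n(q,w)-\phi_n(qw)$. This gives
$$\psi(q,w)=k+\int(1-e^{-qwy}\chi(qy))\,\nu(dy).$$
Integrating (4.1) from $0$ to $q$ yields
$$\int\Lambda_w(qy)\,\nu(dy)=0\qquad(0<q<q_0),\tag{6.2}$$
where
$$\Lambda_w(u)=\int_0^ue^{-wv}\chi(v)\,dv-g(w)\,(1-e^{-wu}\chi(u)).$$

If $y_0>0$, then (6.1) holds in this case too, as we now show. The measure $\nu$ is then finite, and $\Lambda_w(u)=\int_0^\infty e^{-wv}h_v(u)\,dv$ with
$$h_v(u)=\chi(u\wedge v)\,\chi_T(v-u\wedge v)-\chi_T(v).$$
By (6.2) and continuity, $\int h_v(qy)\nu(dy)=0$ for all $v>0$ and $q<q_0$.

Fix $v<u_0$. Taking $q\in[v/y_0,q_0)$ gives $\chi(v)=\chi_T(v)$. Hence $h_v$ vanishes on $[v,\infty)$, and $\int h_v(qy)\nu(dy)=0$ for every $q>0$. Taking Mellin transforms in $q$ gives
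$$\int_0^vu^{z-1}h_v(u)\,du\cdot\int y^{-z}\nu(dy)=0\qquad(z>0).$$
So $h_v\equiv0$. Thus $\chi(u)\chi(v-u)=\chi(v)$ for $0\le u\le v<u_0$, which implies (6.1).

### Step 2: $y_0>0$ is impossible

Suppose $y_0>0$. Then (6.1) holds, and $\phi(\infty)=k+\nu(0,\infty)<\infty$. Let $[0,u_1]$ be the largest interval starting at $0$ on which $a(u)=e^{\gamma u}\chi(u)-1$ vanishes. It is bounded, because $X$ is not of Cauchy type.

Let $W^*_t$ be the largest weight at time $t$, with $W_t^*=0$ if $V_t=0$. For $0\le u<2u_1$, at most one weight exceeds $u_1/u$. Hence
$$e^{\gamma u}E[e^{iu\tilde T_t};V_t>0]=P(V_t>0)+E\,a(uW_t^*).$$
So every subsequential limit $W$ of $W_t^*$ satisfies $E\,a(uW)=e^{\gamma u}\chi_T(u)-1$ for these $u$.

Choose $v_j\downarrow u_1$ with $|a(v_j)|=\max_{[0,v_j]}|a|>0$. By bounded convergence, $E\,a(v_jW)/a(v_j)\to P(W=1)$. Thus $c_*=P(W=1)$ is the same for all subsequential limits.

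Pass to a subsequence along which $W^*_{tt_n}$ converges in law for every rational $t>0$. Since $(W^*)^p\le\sum_jW_j^p\le(W^*)^{p-1}$,
$$\lim_{p\to\infty}\limsup_{n\to\infty}|m_{tt_n}(p)-c_*|=0 .\tag{6.3}$$
For $p>1$, convergence of $\pi_n$ gives
$$H_p^{(n)}(r)\longrightarrow \tilde H_p(r):=k+\frac1{\Gamma(p)}\int_0^\infty u^{p-1}e^{-u}\,\nu(u/r,\infty)\,du .$$
By (2.2), $\liminf_nm_{t_n}(p)\ge e^{-\phi(r)}\tilde H_p(r)$ for every $r$. Letting $r\to\infty$ and then $p\to\infty$ gives $c_*\ge\phi(\infty)e^{-\phi(\infty)}>0$.

On the other hand, $\tilde H_p\to k$ locally boundedly as $p\to\infty$. Let $p\to\infty$ through the integers, with $n=n(p)$ growing sufficiently fast. Then $H_p^{(n)}\to k$ in $L^1_{\rm loc}$. By (2.2) and (6.3), also $\mathcal A_{tt_n}[H_p]\to c_*$ for every rational $t>0$.

Since $H_p\le\Phi$, Lemma 4 gives $k=c_*\phi$. This is impossible, because $c_*>0$ and $\phi$ is nonconstant.

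### Step 3: the remaining case

Now $y_0=0$. By Step 1, $T$ is not of Cauchy type and (6.2) holds for all $q>0$. We solve (6.2) by Carleman's method.

With $\zeta=w-iX$, we have $\Lambda_w(u)=E[(1-e^{-u\zeta})(\zeta^{-1}-g(w))]$. For $\lambda>1$, put $j(u)=\Lambda_w(\lambda u)-\Lambda_w(u)$. This function decays exponentially and is $O(u^p)$ for every $p\in(0,1)$. Its Mellin transform is
$$\tilde j(s):=\int_0^\infty u^{-s-1}j(u)\,du=\frac{\lambda^s-1}s\,\Gamma(1-s)\,\Delta_s(w).$$
This holds for $0<\Re s<1$ by Fubini's theorem, and for $\Re s<1$ by continuation.

Put
$$M_+(s)=\int_{(1,\infty)}y^s\nu(dy),\qquad M_-(s)=\int_{(0,1]}y^s\nu(dy).$$
These converge for $\Re s<\beta_+$ and $\Re s>\beta_-$ respectively, where the abscissae satisfy $\beta_+\ge0$ and $\beta_-\le b$. By (6.2),
$$B(q):=\int_{(1,\infty)}j(qy)\,\nu(dy)=-\int_{(0,1]}j(qy)\,\nu(dy).$$
The first expression decays exponentially as $q\to\infty$. The second is $O(q^p)$ for every $p\in(b,1)$. So $\tilde B(s)=\int_0^\infty q^{-s-1}B(q)\,dq$ is holomorphic on $\Re s<1$. It equals $\tilde jM_+$ for $\Re s<0$, and $-\tilde jM_-$ for $b<\Re s<1$.

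By Proposition 10(a), $\tilde j\not\equiv0$ for some $w$. Thus $M=\tilde B/\tilde j$ is a meromorphic function on $\Re s<1$ that continues both $M_+$ and $-M_-$. By continuation, $\tilde B=\tilde jM$ for every choice of $w$ and $\lambda$. Consequently every pole of $M$ is an exponent, and every multiple pole is a double exponent.

If $\beta_-<\beta_+$, then $M_+(s)+M_-(s)=0$ for some real $s$, contradicting $\nu\ne0$. So $0\le\beta_+\le\beta_-\le b$. By Landau's theorem, both abscissae are poles of $M$.

Now apply the three parts of Proposition 10. By (a), $\beta_+=\beta_-=:\beta$. By (b), this pole is simple. Any other poles would lie on $\Re s=\beta$ in conjugate pairs, so by (c) there are none.

Hence $h(s)=M(s)-C/(\beta-s)$ is holomorphic on $\Re s<1$ for some constant $C$. Apply Lemma 7(b) to the image of $y^\beta\nu(dy)$ under the logarithm, with the constant function $C$. Here
$$\Theta_\delta(y)=h(\beta-\delta-iy)-h(\beta+\delta-iy)\longrightarrow0$$
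locally uniformly. So $\nu(dy)=Cy^{-\beta-1}dy$, and $\beta>0$ because $\nu(1,\infty)<\infty$.

Thus $\phi(r)=k+(1-k)r^\beta$. By (2.1), $c=(1-k)\beta\le\beta$ and $-c(1-\beta)\le-c(1-c)$. Therefore $c=\beta$.

We have shown that every $c\in I$ is an exponent. This contradicts Proposition 10(a), and Theorem 1 is proved. ∎

## 7. Proof of Theorem 2

By Theorem 1, it suffices to treat each regime separately.

**Regime 1.** Here $S_n/a_n\to1$ in probability for some $a_n$. So convergence of $T_n$ is equivalent to condition 3. The limit is of Cauchy type by Lemma 6.

**Regime 0.** Suppose $T_n$ converges. For $\theta\le\min(\theta_0,1)$,
$$E[K(qY);Y\le2/q]\le e\,\Phi(q/\theta)\,\Re D_\theta(q/\theta)+2P(\theta/q<Y\le2/q).$$
Let $q\downarrow0$ and then $\theta\downarrow0$. Lemma 5 and slow variation show that the left side is $o(\bar G(1/q))$.

Put $q=u/x$ and integrate over $u\in[1,2]$. Since $\inf_{|z|\ge1}\int_1^2(1-\cos uz)\,du>0$, we get $P(|X|Y>x,\,Y\le x)=o(\bar G(x))$.

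Conversely, assume this condition, and put $Z_i=(1\vee|X_i|)Y_i\ge Y_i$. Then $P(Z_1>x)\sim\bar G(x)$. By Darling's theorem for slowly varying tails [Da], $\sum_{i\le n}Z_i/\max_{i\le n}Z_i\to1$ in probability.

For $\tau>0$, slow variation provides levels $x_n(\tau)$ with $n\bar G(x_n(\tau))\to\tau$. Their exceedance counts converge to a Poisson process in $\tau$. So, for a suitable finite grid of values of $\tau$, some level is exceeded by exactly one $Y_i$ with probability arbitrarily close to $1$. Also $nP(Z_1>x_n(\tau)\ge Y_1)\to0$.

Hence, with probability tending to $1$, the first index $J$ that maximizes $Y_i$ also maximizes $Z_i$. Since $X_J$ has the law of $X$, we get $\sum_{i\ne J}Z_i=o_P(Y_J)$. Thus $T_n-X_J\to0$ in probability, and $T_n\Rightarrow X$.

**Regime $\beta\in(0,1)$.** Choose $\rho_n$ with $t_n=n$, so that $\phi_n(r)\to r^\beta$. Define $\psi_n$ and $f_n$ as in Section 4, now also at $w=0$. These definitions need no tail assumption. Put
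$$A(w)=E[(w-iX)^\beta-(-iX)^\beta]=\beta\int_0^wE(v-iX)^{\beta-1}dv .$$
Then $A(w)\sim w^\beta$ as $w\to\infty$, and $f_n(q,w)\to q^{\beta-1}A'(w)$. Using $|f_n(q,v)|\le\phi_n'(qv)$ near $v=0$, we obtain
$$\psi_n(q,w)-\psi_n(q,0)\longrightarrow q^\beta A(w)\qquad(w>0).\tag{7.1}$$

Suppose $T_n\Rightarrow T$. The sequence $\rho_nS_n$ has a positive stable limit, so $\rho_n\sum_{i\le n}X_iY_i$ is tight. Along any subsequence where it converges, $\psi_n(q,0)\to\eta(q)$, where $\eta$ is continuous and $e^{-\eta}$ is the limiting characteristic function [Fe, XVII.1].

Apply (2.3) at time $tn$. The integrand $tf_ne^{-t\psi_n}$ is dominated by $t\phi_n'(qw)e^{-t\phi_n(qw)}$, whose integrals near $q=0$ and $q=\infty$ are asymptotically uniformly small. Passing to the limit and substituting $x=tq^\beta$ gives
$$g(w)=\frac{A'(w)}\beta\int_0^\infty e^{-xA(w)}\exp\{-t\,\eta((x/t)^{1/\beta})\}\,dx\qquad(t,w>0).\tag{7.2}$$
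By uniqueness of Laplace transforms, the second exponential depends neither on $t$ nor on the subsequence. Hence $\eta(q)=\eta(1)q^\beta$, and $\rho_n\sum_{i\le n}X_iY_i$ converges along the full sequence.

Now $n\bar G(x/\rho_n)\to x^{-\beta}/\Gamma(1-\beta)$. By the classical criterion for stable limits of index below one [Fe, XVII.5], convergence with such an $\eta$ is equivalent to the existence of finite limits $c_\pm$. In that case $\eta(1)=c_+e^{-i\pi\beta/2}+c_-e^{i\pi\beta/2}$.

Conversely, suppose these limits exist. Then $\psi_n(q,0)\to\eta(1)q^\beta$. By (7.1), the joint Fourier–Laplace transforms $(1-\psi_n(q,w)/n)^n$ of the tight sequence $\rho_n(\sum_{i\le n}X_iY_i,\,S_n)$ converge. The limit has a positive second coordinate, so $T_n$ converges.

Fatou's lemma gives $c_\pm\ge EX_\pm^\beta$. Formula (7.2) becomes $g=A'/(\beta(A+\eta(1)))$, which is (1.1).

Finally, suppose $g(w)=1/(w+\gamma)$. Then $A+\eta(1)=(w+\gamma)^\beta$, and so $E(w-iX)^{\beta-1}=(w+\gamma)^{\beta-1}$. Up to the same constant, the two sides are the Laplace transforms of $u^{-\beta}\chi(u)$ and $u^{-\beta}e^{-\gamma u}$. So $X$ would be of Cauchy type. Hence the limit in case 2 is not of Cauchy type. ∎

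## References

[BGT] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[Br] L. Breiman, On some limit theorems similar to the arc-sin law, *Teor. Verojatnost. i Primenen.* 10 (1965), 351–360.

[Ca] L. Carleson, Interpolations by bounded analytic functions and the corona problem, *Ann. of Math.* 76 (1962), 547–559.

[Da] D. A. Darling, The influence of the maximum term in the addition of independent random variables, *Trans. Amer. Math. Soc.* 73 (1952), 95–107.

[EG] P. Embrechts and C. M. Goldie, On closure and factorization properties of subexponential and related distributions, *J. Austral. Math. Soc. Ser. A* 29 (1980), 243–256.

[Fe] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[Ha] K. Handa, The two-parameter Poisson–Dirichlet point process, arXiv:0705.3496.

[KM12] P. Kevei and D. M. Mason, The asymptotic distribution of randomly weighted sums and self-normalized sums, arXiv:1206.4085.

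[KM16] P. Kevei and D. M. Mason, On the Breiman conjecture, *Proc. Amer. Math. Soc.* 144 (2016), 4043–4053.

[La] J. Lamperti, An occupation time theorem for a class of stochastic processes, *Trans. Amer. Math. Soc.* 88 (1958), 380–387.

[LaR] K.-S. Lau and C. R. Rao, Integrated Cauchy functional equation and characterizations of the exponential law, *Sankhyā Ser. A* 44 (1982), 72–90.

[Le] J. Lenzi, Breiman's conjecture and normalized jumps of subordinators, arXiv preprint, 2026 (version of September 10).

[LiR] A. Lijoi and E. Regazzini, Means of a Dirichlet process and multiple hypergeometric functions, arXiv:math/0410151.

[LP] G. Letac and M. Piccioni, The Dirichlet curve of a probability in $\mathbb R^d$, arXiv:1405.4744.

[MZ] D. M. Mason and J. Zinn, When does a randomly weighted self-normalized sum converge in distribution?, *Electron. Commun. Probab.* 10 (2005), 70–81.

[Pa] V. Pavlenkov, Subsequential version of Breiman's conjecture, arXiv:2610.29551.
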